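\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mainremark}{Remark}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Km}{\operatorname{Km}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

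\begin{document}

\title{Calabi--Yau coverings and Enriques manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J28, 14J32, 14C05}

\begin{abstract}
We give short proofs for the theorems of Oguiso and Schr\"oer that produce
Calabi--Yau manifolds and Enriques manifolds from Enriques surfaces and
bielliptic surfaces. In particular, Riemann--Roch on the surface takes the
place of the Bogomolov decomposition.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Among the minimal projective surfaces of Kodaira dimension zero, Enriques surfaces and
bielliptic surfaces are those with nontrivial canonical class. Oguiso and Schr\"oer
\cite{OS} used them to build two kinds of manifolds of higher dimension.
A \emph{Calabi--Yau manifold} is a simply connected compact K\"ahler manifold $X$ of
dimension at least three, with $\omega_X\simeq\O_X$ and no nonzero holomorphic $p$-forms
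for $0<p<\dim(X)$. An \emph{Enriques manifold of index $d\geq 2$} is the quotient of a
hyperk\"ahler manifold by a group of order $d$ that acts freely. Here \emph{hyperk\"ahler}
means compact, K\"ahler and simply connected, with $H^0(X,\Omega^2_X)$ spanned by a
symplectic form.

Three theorems are stated in the introduction of \cite{OS}, and we reprove all of them.
Our main concern is the first, which has the most involved proof:

\begin{maintheorem}
Let $n\geq 2$. For an Enriques surface $S$, the universal covering of $\Hilb^n(S)$ has
degree two and is a Calabi--Yau manifold. For a bielliptic surface $S$, there is a finite
\'etale covering $E\times X\ra\Hilb^n(S)$, with $E$ an elliptic curve and $X$ a
Calabi--Yau manifold of dimension $2n-1$.
\end{maintheorem}

The proof in \cite{OS} starts from the Bogomolov decomposition, and so depends on Yau's
theorem and the classification of holonomy groups. In the bielliptic case, it then
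dominates the Albanese fiber by the product of an elliptic curve and a generalized Kummer
variety, and excludes the unwanted Bogomolov factors one type at a time. We use none of
this. The point is that a torsion invertible sheaf on $S$ other than $\O_S$ and $\omega_S$
has no cohomology, by Riemann--Roch. With the K\"unneth formula, this gives
$H^p(Y',\O_{Y'})=0$ for $2\leq p\leq 2n-2$ and \emph{every} finite \'etale covering $Y'$
of the Hilbert scheme, for both kinds of surfaces at once. The elliptic factor is split
off by translations.

The other two theorems provide Enriques manifolds.

\begin{maintheorem}
Let $S$ be a K3 surface of Picard number ten with a free involution $\iota$, and $v$ a
primitive Mukai vector with $v^2\geq 0$ and odd Euler characteristic. If the polarization
$H$ is very general, then $\iota$ acts freely on the hyperk\"ahler manifold $M_H(v)$. The
quotient is an Enriques manifold of index two and dimension $v^2+2$.
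\end{maintheorem}

Here the original argument is already short, and our gain is small: an eigenspace
decomposition replaces the use of simplicity, linearization and descent.

\begin{maintheorem}
Enriques manifolds of index $d$ and dimension $2n$ exist whenever $d\in\{2,3,4\}$ divides $n+1$.
\end{maintheorem}

In \cite{OS}, and independently in the work of Boissi\`ere, Nieper-Wi{\ss}kirchen and Sarti
\cite{BNS}, one keeps the zero fiber of the summation map $\Hilb^{n+1}(A)\ra A$, adjusts
an automorphism of the abelian surface $A$, and evaluates orbit sums separately for each
$d$. We keep the simplest automorphism and move the fiber. The manifolds are the same, but
freeness now comes down to the fact that the $k$-th roots of unity add up to zero.

Section \ref{coverings} collects standard facts on Hilbert schemes. The three theorems are
proved in Sections \ref{calabi-yau}, \ref{sheaves} and \ref{kummer}, which are independent
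of each other. No result of \cite{OS} is used.

\begin{mainremark}
The earlier work closest to Section \ref{calabi-yau} is that of Nieper-Wi{\ss}kirchen.
He obtained the Enriques case (\cite{NW}, Proposition 1.5) from a twisted version of the
Grojnowski--Nakajima description of the cohomology of Hilbert schemes, and the idea of
splitting a covering according to characters appears there. We need only the elementary
Lemma \ref{kuenneth}, which is well known (compare \cite{Scala}, \cite{KS}). Hochschild
cohomology for Hilbert squares of bielliptic surfaces is treated in \cite{BFK}. The
splitting by translations imitates Beauville's for abelian surfaces \cite{Beauville}.
For the bielliptic case of the first theorem we know of no earlier proof except the one in
\cite{OS}, on which the recent papers \cite{Cheng} and \cite{Piskunov} rely.
\end{mainremark}

\section{Hilbert schemes and their \'etale coverings}
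\label{coverings}

The ground field is $\CC$. Let $S$ be a smooth connected projective surface, $n\geq 2$, and
$Y=\Hilb^n(S)$. We write
$$
S^n\stackrel{q}{\lra}\Sym^n(S)\stackrel{\gamma}{\longleftarrow}Y
$$
for the quotient by the symmetric group $\mathfrak{S}_n$ and the Hilbert--Chow morphism.
For $\shL\in\Pic(S)$, the sheaf $\shL^{\boxtimes n}$ with its permutation action descends to
the invertible sheaf $\shL^{(n)}=(q_*\shL^{\boxtimes n})^{\mathfrak{S}_n}$. This gives a
homomorphism
$$
\Pic(S)\lra\Pic(Y),\qquad \shL\longmapsto\shL_n=\gamma^*\shL^{(n)}.
$$
We use two classical facts. They hold for all $S$, and both enter the proof in \cite{OS} as well.

\begin{itemize}
\item[(A)] The scheme $Y$ is smooth, connected and projective of dimension $2n$, and
$\gamma$ is birational \cite{Fogarty}. One has $\omega_Y=(\omega_S)_n$
(\cite{BK}, Chapter 7), and $R\gamma_*\O_Y=\O_{\Sym^n(S)}$ because quotient singularities
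are rational (\cite{KM}, Proposition 5.15).
\item[(B)] There are identifications $\pi_1(Y)=\pi_1(\Sym^n(S))=H_1(S,\ZZ)$, the first
induced by $\gamma$, under which $q$ induces $(g_1,\ldots,g_n)\mapsto[g_1]+\ldots+[g_n]$
(\cite{SGA1}, Expos\'e IX, Remark 5.8 and \cite{Kollar}, Theorem 7.8; see also
\cite{Beauville}, Section 6).
\end{itemize}

They reduce the cohomology of the structure sheaf on a covering of $Y$ to cohomology on $S$:

\begin{lemma}
\label{characters}
If $f:Y'\ra Y$ is a connected finite \'etale covering, then $f_*\O_{Y'}$ is a direct sum of
sheaves $\shL_n$ with $\shL\in\Pic(S)$ torsion.
\end{lemma}

\proof
By (B), the covering is Galois with abelian group. Hence $f_*\O_{Y'}$ is a sum of flat
invertible sheaves, given by characters $\psi:H_1(S,\ZZ)\ra\CC^\times$ of finite order. Such a
$\psi$ also defines flat invertible sheaves $\shL$ on $S$ and $\shM$ on $\Sym^n(S)$. The former is
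torsion, the summand in question is $\gamma^*\shM$, and $q^*\shM\simeq\shL^{\boxtimes n}$ by (B).
Since functions on $S^n$ are constant, the $\mathfrak{S}_n$-actions on these two sheaves differ
by a character of $\mathfrak{S}_n$. Both actions are trivial on the fiber at a point
$(x,\ldots,x)$, so they agree. Taking invariants gives $\shM\simeq\shL^{(n)}$.
\qed

\begin{lemma}
\label{kuenneth}
Let $\shL\in\Pic(S)$, and place $V^i=H^i(S,\shL)$ in degree $i$. As graded vector spaces,
$$
H^\bullet(Y,\shL_n)\simeq\bigoplus_{j=0}^n\Sym^{n-j}(V^0\oplus V^2)\otimes\Lambda^jV^1.
$$
\end{lemma}

\proof
The projection formula, (A) and the K\"unneth formula give
$$
H^\bullet(Y,\shL_n)=H^\bullet(\Sym^n(S),\shL^{(n)})
=H^\bullet(S^n,\shL^{\boxtimes n})^{\mathfrak{S}_n}
=\big(H^\bullet(S,\shL)^{\otimes n}\big)^{\mathfrak{S}_n}.
$$
On the right the group permutes the factors, with a sign whenever two classes of odd degree
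are interchanged. The invariants are thus as stated.
\qed

\section{Calabi--Yau manifolds via Riemann--Roch}
\label{calabi-yau}

Now let $S$ be an Enriques surface or a bielliptic surface. We recall the following from the
classification of surfaces (\cite{BPV}, Chapters V, VI and VIII). In both cases $\omega_S$ is
torsion, and
\begin{equation}
\label{invariants}
h^1(\O_S)\leq 1,\qquad h^2(\O_S)=0.
\end{equation}
An Enriques surface has $\pi_1(S)=\ZZ/2\ZZ$. A bielliptic surface has $b_1(S)=2$ and is a
quotient $(E\times F)/G$, where $E,F$ are elliptic curves and $G\subset E$ is a finite subgroup
that acts diagonally, by translations on the first factor.

As before, $Y=\Hilb^n(S)$ with $n\geq 2$. The key step is the following vanishing result.

\begin{proposition}
\label{vanishing}
Every connected finite \'etale covering $Y'$ of $Y$ has $H^p(Y',\O_{Y'})=0$ for $2\leq p\leq 2n-2$.
\end{proposition}

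\proof
By Lemma \ref{characters}, it is enough to show that $H^\bullet(Y,\shL_n)$ is concentrated in the
degrees $0,1,2n-1,2n$ when $\shL\in\Pic(S)$ is torsion. We apply Lemma \ref{kuenneth}.

If $\shL=\O_S$, then $V^2=0$ and $\dim(V^1)\leq 1$ by (\ref{invariants}). Only $j=0,1$ can
contribute, in the degrees $0$ and $1$.

If $\shL=\omega_S$, then $V^0=0$ and $\dim(V^1)\leq 1$ by Serre duality. Again only $j=0,1$ can
contribute, now in the degrees $2n$ and $2n-1$.

Otherwise $\shL$ and $\omega_S\otimes\shL^{-1}$ are nontrivial and torsion, so they have no
nonzero sections. Thus $V^0=V^2=0$. Riemann--Roch gives $-\dim(V^1)=\chi(\O_S)\geq 0$, so
$V^1=0$ as well, and there is no cohomology at all.
\qed

\medskip
Note that $\omega_Y$ is torsion by (A). Note also that on a simply connected projective manifold
$X$, every torsion invertible sheaf is trivial and $h^1(\O_X)=0$. The Enriques case follows at once:

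\begin{theorem}
\label{enriques}
If $S$ is an Enriques surface, then $\pi_1(Y)$ has order two, and the universal covering
$X\ra Y$ is a Calabi--Yau manifold of dimension $2n$.
\end{theorem}

\proof
The first assertion is (B). So $X$ is projective and simply connected. Its canonical sheaf is
torsion, hence trivial. Serre duality gives $h^{2n-1}(\O_X)=h^1(\O_X)=0$, and Proposition
\ref{vanishing} gives $h^p(\O_X)=0$ for the other values $0<p<2n$. Finally,
$h^{p,0}(X)=h^p(\O_X)$ by Hodge symmetry.
\qed

\begin{theorem}
\label{bielliptic}
If $S=(E\times F)/G$ is a bielliptic surface, then $Y$ has a finite \'etale covering
$E\times X$, where $X$ is a Calabi--Yau manifold of dimension $2n-1$.
\end{theorem}

\proof
Translations in the first factor commute with $G$, so $E$ acts on $S$ and on $Y$. Let
$\beta:E\ra B=E/G$ be the quotient isogeny. Summing the projection $S\ra B$ over the zero-cycle of
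a subscheme defines a morphism $\alpha:Y\ra B$, which satisfies
$\alpha(e\cdot Z)=\alpha(Z)+n\beta(e)$. Let $Y_0=\alpha^{-1}(0)$ be the schematic fiber. The square
$$
\begin{CD}
E\times Y_0 @>{(e,Z)\mapsto e\cdot Z}>> Y\\
@VVV @VV{\alpha}V\\
E @>>{n\beta}> B
\end{CD}
$$
is cartesian: the map $E\times Y_0\ra E\times_BY$ has the inverse $(e,Z)\mapsto(e,(-e)\cdot Z)$.
As $n\beta$ is an isogeny, the upper arrow is a finite \'etale covering. In particular, $Y_0$ is
nonempty, smooth and projective, of pure dimension $2n-1$.

Let $W$ be a connected component of $Y_0$. Then $\pi_1(E\times W)=\ZZ^2\times\pi_1(W)$ is a subgroup
of $\pi_1(Y)=H_1(S,\ZZ)$, a finitely generated abelian group of rank two. Therefore $\pi_1(W)$ is
finite. The universal covering $X$ of $W$ is thus projective, and $Y'=E\times X$ is a connected
finite \'etale covering of $Y$.

The sheaf $\omega_X$ is the restriction of $\omega_{Y'}$ to $\{0\}\times X$, so it is torsion, hence
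trivial. By the K\"unneth formula, $H^p(X,\O_X)$ is a summand of $H^p(Y',\O_{Y'})$, so it vanishes
for $2\leq p\leq 2n-2$ by Proposition \ref{vanishing}. It vanishes for $p=1$ because $X$ is simply
connected. By Hodge symmetry, $X$ is a Calabi--Yau manifold.
\qed

\medskip
This proves the first theorem of the introduction, that is, Theorems 3.1 and 3.5 of \cite{OS}.

\section{Invariant sheaves on K3 surfaces}
\label{sheaves}

In this section $S$ is a K3 surface with a free involution $\iota$, and $f:S\ra S'$ is the
projection to the Enriques surface $S'=S/\langle\iota\rangle$. The obstruction to fixed points is
the parity found in \cite{OS}, Proposition 5.2. It holds without any stability assumption:

\begin{lemma}
\label{parity}
If $\shF$ is a coherent sheaf on $S$ with $\shF\simeq\iota_*\shF$, then $\chi(\shF)$ is even.
\end{lemma}

\proof
Split $f_*\O_S=\O_{S'}\oplus\shL$ into invariant and antiinvariant parts. Since $f$ is \'etale,
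multiplication gives $\shL^{\otimes 2}\simeq\O_{S'}$. An isomorphism $\shF\ra\iota_*\shF$ induces an
automorphism $h$ of $\shE=f_*\shF$, with $h(ts)=-th(s)$ for local sections $t$ of $\shL$ and $s$ of
$\shE$. As $\End(\shE)$ has finite dimension, $\shE$ is a finite sum of generalized eigensheaves
$\shE_\lambda$ for $h$, with $\lambda\neq 0$. Local generators $t$ of $\shL$ are units in $f_*\O_S$ and
anticommute with $h$, so multiplication yields $\shL\otimes\shE_\lambda\simeq\shE_{-\lambda}$.
Riemann--Roch gives $\chi(\shE_\lambda)=\chi(\shE_{-\lambda})$. Hence the terms of
$\chi(\shF)=\sum_\lambda\chi(\shE_\lambda)$ come in equal pairs.
\qed

\medskip
By a \emph{Mukai vector} we mean a triple $v=(r,l,\chi-r)$ formed from the rank, first Chern class and
Euler characteristic of a nonzero coherent sheaf. Let $M_H(v)$ be the moduli space of $H$-stable
sheaves with these invariants, and $v^2=l^2-2r(\chi-r)$. Like \cite{OS}, we quote the following
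result on arbitrary projective K3 surfaces: if $v$ is primitive with $v^2\geq 0$ and $\chi\neq 0$, and the
polarization $H\in\NS(S)_\RR$ is very general, then $M_H(v)$ is a hyperk\"ahler manifold of dimension
$v^2+2$ (\cite{Mukai}, \cite{OGrady}, \cite{Yoshioka1}, \cite{Yoshioka2}).

\begin{theorem}
Assume $\rho(S)=10$. Let $v$ be a primitive Mukai vector with $v^2\geq 0$ and $\chi$ odd, and let $H$
be very general. Then $\iota$ acts freely on $M_H(v)$, and the quotient is an Enriques manifold of
index two and dimension $v^2+2$.
\end{theorem}

\proof
Since $\rho(S')=10$, the injection $f^*:\NS(S')_\RR\ra\NS(S)_\RR$ is bijective. So $\iota$ fixes $v$
and $H$, and $\shF\mapsto\iota_*\shF$ is an involution of $M_H(v)$. It has no fixed point, by Lemma
\ref{parity}.
\qed

\section{Free actions on generalized Kummer varieties}
\label{kummer}

Let $A$ be an abelian surface, $n\geq 1$, and $s:\Hilb^{n+1}(A)\ra A$ the summation map. By Beauville
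(\cite{Beauville}, Section 7), the fiber $\Km^n(A)=s^{-1}(0)$ is a hyperk\"ahler manifold of dimension
$2n$. Translation by $b\in A$ adds $(n+1)b$ to $s$, so all fibers of $s$ are isomorphic to it.

Fix $d\in\{2,3,4\}$ and put $\xi=e^{2\pi\sqrt{-1}/d}$. Let $E$ be an elliptic curve with a point $u$ of
order $d$. Let $F$ be any elliptic curve if $d=2$, and $F=\CC/\ZZ[\xi]$ otherwise. The subgroup
$F^\xi\subset F$ of points fixed by $\xi$ has order $|1-\xi|^2$, which is $4,3,2$ for $d=2,3,4$.
Consider the automorphism
$$
g:E\times F\lra E\times F,\qquad (x,y)\longmapsto(x+u,\xi y).
$$
For the existence theorem one may take $A=E\times F$. To include all the examples of \cite{OS}, we allow
$A=(E\times F)/\tilde{T}$, where $\tilde{T}\subset E\times F^\xi$ is a finite subgroup whose image in $E$
meets $\ZZ u$ only in the origin. Then $G=\langle g\rangle\simeq\ZZ/d\ZZ$ acts on $A$, and the first
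coordinate shows that this action is free. Let $T\subset F^\xi$ be the image of $\tilde{T}$. The projection
$\varphi:A\ra F/T$ is a homomorphism with $\varphi\circ g=\xi\varphi$.

\begin{proposition}
\label{free}
Suppose $d\mid n+1$. Let $c\in F^\xi\smallsetminus T$, and let $a\in A$ be the class of $(0,c)$. Then $G$
preserves the fiber $X=s^{-1}(a)$ and acts freely on it.
\end{proposition}

\proof
For $Z\in X$ we have $s(gZ)=(1\times\xi)(a)+(n+1)(u,0)=a$, so $X$ is preserved. Suppose that $Z\in X$ is
fixed by an element $h=g^j$ of order $k>1$. Then $\eta=\xi^j$ is a primitive $k$-th root of unity. Since $G$
acts freely on $A$, the zero-cycle of $Z$ is a sum of orbits $\{b,hb,\ldots,h^{k-1}b\}$, possibly with
repetitions. Each of them contributes
$$
(1+\eta+\ldots+\eta^{k-1})\,\varphi(b)=0
$$
to $\varphi(s(Z))$. Hence $\varphi(a)=0$, which contradicts $c\notin T$.
\qed

\begin{theorem}
If $d\in\{2,3,4\}$ divides $n+1$, there is an Enriques manifold of index $d$ and dimension $2n$.
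\end{theorem}

\proof
Take $\tilde{T}=0$ and any nonzero $c\in F^\xi$ in Proposition \ref{free}, and form $X/G$.
\qed

\medskip
It remains to recover the precise criterion of \cite{OS}, Theorem 6.4. The canonical coverings of
bielliptic surfaces considered there are surfaces $A$ as above, with $u=1/d$ and with the covering group
generated by $g_z(x,y)=(x+u,\xi y+z)$ for some $z\in F$.

\begin{corollary}
Let $n+1=md$ and $(n+1)z=0$. Suppose that one of the following holds:
\begin{enumerate}
\item $d=2$ and $mz\notin T$;
\item $d=3$, $T=0$ and $mz\notin\ZZ(2+\xi)/3$;
\item $d=4$, $T=0$ and $2mz\notin\ZZ(1+\xi)/2$.
\end{enumerate}
Then $\langle g_z\rangle$ preserves $\Km^n(A)$ and acts freely on it, so the quotient is an Enriques manifold
of index $d$ and dimension $2n$.
\end{corollary}

\proof
Choose $w\in F$ with $(1-\xi)w=z$, and put $c=-(n+1)w$. Translation by $(0,w)$ conjugates $g$ into $g_z$,
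and carries the fiber of $s$ over $(0,c)$ to $\Km^n(A)$. We have $(1-\xi)c=-(n+1)z=0$, so by Proposition
\ref{free} we only need $c\notin T$. Write $d=(1-\xi)\delta$, with $\delta=1$, $2+\xi$, $2(1+\xi)$ in the three
cases. Then $c=-\delta mz$. For $d=3$ the kernel of $2+\xi$ on $F$ is generated by $(2+\xi)/3$, and for $d=4$
the kernel of $1+\xi$ is generated by $(1+\xi)/2$. So in each case the hypothesis says that $c\notin T$.
\qed

\begin{remark}
For a primitive sixth root of unity $\xi$, the element $1-\xi$ is a unit, so $F^\xi=0$ and there is no point
$c$ to choose. This accounts for the absence of index six from the constructions in \cite{OS} and \cite{BNS}.
\end{remark}

\end{document}
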